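\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sup}{\mathcal{S}}

\title[Expansion of positivity by a single iteration]{Expansion of positivity for parabolic anisotropic equations by a single De Giorgi iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the expansion of positivity theorems of Ciani, Henriques, Savchenko and Skrypnik. They concern non-negative super-solutions to equations with measurable coefficients modelled on
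\[
u_t-\sum_{i=1}^N\big(u^{(m_i-1)(p_i-1)}|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}=0,
\]
when the numbers $m_i(p_i-1)$ are close to one another. We run the exponential shift at a large rate and keep the zero-order term that it creates. This term puts a small constant in front of De Giorgi's recursive inequality, so one iteration gives the pointwise bound, with no shrinking of level sets beforehand. The same argument covers the degenerate and the singular case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent A non-negative super-solution to a diffusion equation that is large on a portion of a cube becomes positive, after some time, on the whole of a larger cube. The quantitative form of this fact is called expansion of positivity, and it is the main step in many proofs of Harnack and H\"older estimates. For equations of $p$-Laplacian and porous medium type it is due to DiBenedetto, Gianazza and Vespri \cite{Acta,PAMS,mono}; see also \cite{Kuusi} and the survey \cite{DMV}. Isotropic doubly nonlinear equations are treated in \cite{Henriques,VV}. The anisotropic doubly nonlinear case was obtained by Ciani, Henriques, Savchenko and Skrypnik \cite{CHSS}, and the anisotropic Trudinger equation is studied in \cite{CHSS2,CGS}.

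\medskip

\noindent We work in the setting of \cite{CHSS}. Let $\Omega\subset\R^N$, $N\geqslant2$, be a bounded domain and $\Omega_T=\Omega\times(0,T)$. Given $p_i>1$ and $m_i>0$, put
\[
m:=\min_i m_i,\qquad \lambda_i:=m_i(p_i-1),\qquad \beta_i:=(m_i-m)(p_i-1),\qquad
\E(u):=\sum_{i=1}^N u^{\beta_i}|(u^m)_{x_i}|^{p_i}.
\]
We consider
\begin{equation}\label{eq}
u_t-\sum_{i=1}^N\big(a_i(x,t,u,Du)\big)_{x_i}=0\qquad\text{in }\Omega_T,
\end{equation}
where the Carath\'eodory functions $a_i$ satisfy, with constants $K_1,K_2>0$,
\begin{equation}\label{str}
\sum_{i=1}^N a_i\,(u^m)_{x_i}\geqslant K_1\,\E(u),\qquad
|a_i|\leqslant K_2\,u^{\frac{\beta_i}{p_i}}\,\E(u)^{1-\frac1{p_i}}\qquad\text{a.e. in }\Omega_T.
\end{equation}

\begin{definition}\label{def}
Let $u\geqslant0$ satisfy $u\in C_{loc}(0,T;L^{1+m}_{loc}(\Omega))$ and $u^m\in L^{\vec p}_{loc}(0,T;W^{1,\vec p}_{loc}(\Omega))$, and let $u^{(\lambda_i+m)/p_i}$ and its $x_i$-derivative belong to $L^{p_i}_{loc}(\Omega_T)$ for every $i$. We call $u$ a local weak super-solution to \eqref{eq} if
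\begin{equation}\label{weak}
\int_K u\varphi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_K\Big[-u\varphi_t+\sum_{i=1}^Na_i\varphi_{x_i}\Big]dx\,dt\geqslant0
\end{equation}
for all compact $K\subset\Omega$, all $[t_1,t_2]\subset(0,T)$ and all non-negative $\varphi\in W^{1,1+m}_{loc}(0,T;L^{1+m}(K))\cap L^{\vec p}(0,T;W_0^{1,\vec p}(K))$.
\end{definition}

\noindent So that \eqref{weak} makes sense for all these $\varphi$, it is understood that $a_i\in L^{p_i/(p_i-1)}_{loc}(\Omega_T)$. This is also what the Steklov averaging in \cite{CHSS} requires, and it is automatic if $u$ is locally bounded or if the $m_i$ coincide. Remark \ref{rem} shows that one may instead start from the usual energy estimates.

\subsection{The Result}
Let $\lambda_\pm$ and $p_\pm$ be the largest and smallest of the $\lambda_i$ and of the $p_i$. Suppose that $\lambda_+-\lambda_-$ is small and that $u(\cdot,s)\geqslant k$ on a fraction $\alpha_0$ of an intrinsic cube of radius $r$. Then $u\geqslant k/C_*$ on the intrinsic cube of radius $2r$, for all times
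\[
s+\delta_1r^{p_+}k^{1-\lambda_+}\leqslant t\leqslant s+\delta_2r^{p_+}k^{1-\lambda_+}.
\]
The precise statement is Theorem \ref{main}. It contains the two main results of \cite{CHSS}: Theorem 3.1 there (the degenerate case $\lambda_+>1$) and Theorem 3.4 there (the singular case $\lambda_+<1$). It also includes $\lambda_+=1$, and it does not require the harmonic mean of the $p_i$ to be less than $N$. The admissible gap $\lambda_+-\lambda_-$ is at least a constant times a power of $\alpha_0$.

\subsection{The Method}
The proof in \cite{CHSS} follows the scheme of \cite{Acta,PAMS,mono}. One propagates the measure information in time and performs an exponential shift. One then shrinks the sub-level sets along many dyadic levels until a De Giorgi critical mass lemma applies. The singular case needs a different shift, the selection of a good sub-cylinder, and a second De Giorgi lemma with initial data.

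We keep the propagation in measure and the shift, but use the shift differently. If $u$ is multiplied by $e^{A\tau}$, where $\tau$ is a suitable new time, the resulting function satisfies
\[
w_\tau-\operatorname{div}b\geqslant Aw,
\]
with structure constants independent of $A$. In the proofs known to us the rate $A$ is fixed and the term $Aw$ is discarded because of its sign. Here $A$ is large and this term does the work. For a truncation $\psi=(\ell-w^m)_+$, the energy estimate now controls $A\psi+\sum_i|\psi_{z_i}|^{p_i}$ where $w$ stays away from zero. By Young's inequality it therefore controls $A^{\kappa}|D(\psi^2)|$, with $\kappa=1-1/p_-$. De Giorgi's recursion becomes
\[
Y_{j+1}\leqslant \Gamma A^{-\kappa}L^jY_j^{1+\frac1N},
\]
and for large $A$ it forces $Y_j\to0$ with no smallness assumption on $Y_0$. Thus we need no shrinking lemma, no selection of sub-cylinders, no second iteration and no distinction of cases. The $L^1$ Sobolev--Poincar\'e inequality replaces the anisotropic parabolic embedding.

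The separate ingredients are classical. The iteration is De Giorgi's \cite{DG}, the propagation in measure goes back to \cite{LSU}, and the shift comes from \cite{Acta,PAMS}. The intrinsic cubes and the small gap condition are those of \cite{CHSS}, after \cite{Remarks}. Combining a large potential term with a gradient term by Young's inequality is the device of Modica and Mortola \cite{MM}, and the time derivative is handled by convexity as in \cite{AL}. Our contribution is the use of the rate of the shift as the large parameter of the iteration.

\section{Notation, functional setting and auxiliary results}

\subsection{Notation}
For $k,r>0$ and $y\in\R^N$ the intrinsic cube is
\[
K^k_r(y):=\Big\{x:\ |x_i-y_i|<r^{\frac{p_+}{p_i}}k^{-\frac{\lambda_+-\lambda_i}{p_i}},\ i=1,\dots,N\Big\}.
\]
For $1\leqslant R\leqslant4$ we write $\K_R:=K^1_R(0)$. The half-edges $R^{p_+/p_i}$ of this box lie in $[1,4^{p_+/p_-}]$. If $R<R'$, those of $\K_{R'}$ exceed those of $\K_R$ by at least $R'-R$.

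The \emph{data} are $N,K_1,K_2,p_-,p_+,\lambda_+$, and $\gamma\geqslant1$ denotes constants that depend only on them. Since $\lambda_-$ is not among the data, a smallness condition on $\lambda_+-\lambda_-$ in terms of the data is not circular. We always assume $\lambda_-\geqslant\lambda_+/2$, which will be implied by that condition. The remaining exponents are then controlled by the data:
\begin{equation}\label{exp}
\frac{\lambda_+}{2(p_+-1)}\leqslant m\leqslant\frac{\lambda_+}{p_+-1},\qquad 0\leqslant\beta_i\leqslant\lambda_+,\qquad \beta_i+m(p_i-1)=\lambda_i .
\end{equation}

\subsection{Functional anisotropic setting}
The space $L^{\vec p}(I;W^{1,\vec p}(E))$ consists of those $f\in L^1(I;W^{1,1}(E))$ with $f_{x_i}\in L^{p_i}(E\times I)$ for every $i$. The local and zero-trace versions are defined in the same way.

Let $A\geqslant1$, $\sigma\in(0,1)$ and $Q:=\K_4\times(0,\sigma)$, with variables $(z,\tau)$. We denote by $\Sup(A,\sigma)$ the set of non-negative $w\in C([0,\sigma];L^{1+m}(\K_4))$ with $w^m\in L^{\vec p}(0,\sigma;W^{1,\vec p}(\K_4))$ for which there exist $b_i\in L^{p_i/(p_i-1)}(Q)$ such that
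\begin{equation}\label{eqw}
w_\tau-\sum_{i=1}^N(b_i)_{z_i}\geqslant Aw
\end{equation}
weakly in $Q$, with test functions as in Definition \ref{def}, and
\begin{equation}\label{strw}
\sum_{i=1}^N b_i\,(w^m)_{z_i}\geqslant K_1\E(w),\qquad |b_i|\leqslant2K_2\,w^{\frac{\beta_i}{p_i}}\E(w)^{1-\frac1{p_i}}.
\end{equation}

\subsection{Auxiliary results}
The only result we quote is the Sobolev--Poincar\'e inequality (see \cite[Chapter 3]{Giusti}): on a cube, $\|f-\bar f\|_{L^{N/(N-1)}}\leqslant c(N)\|Df\|_{L^1}$, where $\bar f$ is the mean of $f\in W^{1,1}$.

\begin{lemma}\label{sob}
Let $1\leqslant R\leqslant4$. If $f\in W^{1,1}(\K_R)$ vanishes on a set of measure at least $\sigma\in(0,1)$, then
\[
\|f\|_{L^{N/(N-1)}(\K_R)}\leqslant\frac\gamma\sigma\int_{\K_R}|Df|\,dz .
\]
\end{lemma}

\begin{proof}
After dilating each coordinate, the quoted inequality holds on $\K_R$ with a constant $\gamma$. On the zero set of $f$ we have $|f-\bar f|=|\bar f|$, so $\sigma^{1-1/N}|\bar f|\leqslant\|f-\bar f\|_{L^{N/(N-1)}}$. The triangle inequality gives the claim.
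\end{proof}

\noindent For $0<\ell\leqslant1$ and $w\geqslant0$ set
\[
G_\ell(w):=\int_w^\infty(\ell-\xi^m)_+\,d\xi .
\]
This function is convex and Lipschitz, $G_\ell'(w)=-(\ell-w^m)_+$, and $0\leqslant G_\ell(w)\leqslant\chi_{[w^m\leqslant\ell]}$.

\begin{lemma}[Energy estimate]\label{energy}
Let $w\in\Sup(A,\sigma)$ and $0<\ell\leqslant1$. Let $\zeta:\overline Q\to[0,1]$ be Lipschitz and vanish on $\partial\K_4\times[0,\sigma]$. For $0<\bar\tau\leqslant\sigma$ put $E:=(\K_4\times(0,\bar\tau))\cap[w^m\leqslant\ell]$. Then
\begin{equation}\label{en}
\int_{\K_4}G_\ell(w)\zeta^{p_+}dz\Big|_0^{\bar\tau}
+\iint_E\Big(\frac{K_1}2\E(w)+Aw(\ell-w^m)\Big)\zeta^{p_+}
\leqslant\gamma\iint_E\Big(|\zeta_\tau|+\sum_{i=1}^N|\zeta_{z_i}|^{p_i}\Big),
\end{equation}
where $\gamma$ does not depend on $A$, $\sigma$ or $\ell$.
\end{lemma}

\begin{proof}
Write $G=G_\ell$ and $\psi=(\ell-w^m)_+$. Let $\phi=\theta(\tau)\zeta^{p_+}$, where $\theta\geqslant0$ is Lipschitz with compact support in $(0,\bar\tau)$. For small $\eta>0$ the average $\varphi^\eta(\tau)=\frac1\eta\int_\tau^{\tau+\eta}\psi\phi$ is an admissible test function in \eqref{eqw}. By convexity of $G$,
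\begin{align*}
-\iint w\,\varphi^\eta_\tau&=\iint\frac{w(\tau)-w(\tau-\eta)}\eta\,\psi(\tau)\phi(\tau)\\
&\leqslant\iint\frac{G(w(\tau-\eta))-G(w(\tau))}\eta\,\phi(\tau)
=\iint G(w)\,\frac{\phi(\tau+\eta)-\phi(\tau)}\eta .
\end{align*}
As $\eta\to0$, $\varphi^\eta_{z_i}\to(\psi\phi)_{z_i}$ in $L^{p_i}(Q)$, and $\varphi^\eta\to\psi\phi$ boundedly and almost everywhere. Hence
\[
A\iint w\psi\phi\leqslant\iint\big[G(w)\phi_\tau+b\cdot D(\psi\phi)\big].
\]
Let $\theta$ increase to $\chi_{(0,\bar\tau)}$ through trapezoidal functions. Since $w$ is continuous in time, we obtain
\[
\int_{\K_4}G(w)\zeta^{p_+}dz\Big|_0^{\bar\tau}+\iint_E\big(b\cdot Dw^m+Aw\psi\big)\zeta^{p_+}
\leqslant p_+\iint_E\big(G(w)\zeta_\tau+\psi\,b\cdot D\zeta\big)\zeta^{p_+-1}.
\]
On $E$ the quantities $w$, $\psi$ and $G(w)$ are at most $1$. Also $\zeta^{p_+-1}\leqslant\zeta^{p_+(1-1/p_i)}$. So \eqref{strw} and Young's inequality give, on $E$,
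\[
p_+\psi|b_i||\zeta_{z_i}|\zeta^{p_+-1}\leqslant2p_+K_2\big(\E(w)\zeta^{p_+}\big)^{1-\frac1{p_i}}|\zeta_{z_i}|
\leqslant\frac{K_1}{2N}\E(w)\zeta^{p_+}+\gamma|\zeta_{z_i}|^{p_i}.
\]
Together with $b\cdot Dw^m\geqslant K_1\E(w)$ this proves \eqref{en}.
\end{proof}

\section{Expansion of Positivity}

\begin{theorem}\label{main}
For every $\alpha_0\in(0,1)$ there exist $\epsilon_*\in(0,1)$, $C_*>1$ and $0<\delta_1<\delta_2$, depending only on the data and $\alpha_0$, with the following property. Assume $\lambda_+-\lambda_-\leqslant\epsilon_*$, and let $u$ be a non-negative local weak super-solution to \eqref{eq}--\eqref{str}. Let $k,r>0$ and $(y,s)$ be such that
\begin{equation}\label{dom}
\overline{K^k_{4r}(y)}\times[s,s+\delta_2r^{p_+}k^{1-\lambda_+}]\subset\Omega_T
\end{equation}
and
\begin{equation}\label{hyp}
|K^k_r(y)\cap[u(\cdot,s)\geqslant k]|\geqslant\alpha_0|K^k_r(y)|.
\end{equation}
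Then
\begin{equation}\label{concl}
u(\cdot,t)\geqslant\frac k{C_*}\qquad\text{a.e. in }K^k_{3r}(y)\supset K^{k/C_*}_{2r}(y),
\end{equation}
for all times
\[
s+\delta_1r^{p_+}k^{1-\lambda_+}\leqslant t\leqslant s+\delta_2r^{p_+}k^{1-\lambda_+}.
\]
Moreover, $\delta_1>1$ if $\lambda_+>1$, and $\delta_2<1$ if $\lambda_+\leqslant1$. Both $\ln C_*$ and $1/\epsilon_*$ are at most $\gamma\alpha_0^{-\gamma}$.
\end{theorem}

\noindent For $\lambda_+>1$ this gives \cite[Theorem 3.1]{CHSS}, with $B_1=\delta_1$ and $\tilde B_1=\delta_2$. For $\lambda_+<1$ it gives \cite[Theorem 3.4]{CHSS}, with $\delta=\delta_2$ and $\varepsilon=1-\delta_1/\delta_2$. An inclusion such as \eqref{dom} is implicit in those statements, whose proofs use the larger cube $K^{k/C_*}_{8r}(y)$.

The proof has three steps. We shift $u$ into the class $\Sup(A,\sigma)$ (Lemma \ref{shift}), propagate \eqref{hyp} for a time $\sigma$ independent of $A$ (Lemma \ref{meas}), and iterate with $A$ large (Lemma \ref{iter}).

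\subsection{The Exponential Shift}
Given $A\geqslant1$, put
\[
\rho_i:=r^{\frac{p_+}{p_i}}k^{-\frac{\lambda_+-\lambda_i}{p_i}},\qquad h(\tau):=ke^{-A\tau},\qquad
\Theta(\tau):=\int_0^\tau e^{(\lambda_+-1)A\xi}\,d\xi ,
\]
and define
\begin{equation}\label{cov}
w(z,\tau):=\frac{u(x,t)}{h(\tau)},\qquad x_i=y_i+\rho_iz_i,\qquad t=s+\Theta(\tau)\,r^{p_+}k^{1-\lambda_+}.
\end{equation}
Then $z\in\K_R$ exactly when $x\in K^k_{Rr}(y)$, and $t':=dt/d\tau=r^{p_+}h^{1-\lambda_+}$.

\begin{lemma}\label{shift}
Let $\sigma\in(0,1)$ and let $u$ be a non-negative local weak super-solution to \eqref{eq}--\eqref{str}. If \eqref{dom} holds with $\delta_2=\Theta(\sigma)$ and $e^{(\lambda_+-\lambda_-)A\sigma}\leqslant2$, then $w\in\Sup(A,\sigma)$.
\end{lemma}

\begin{proof}
The change of variables is smooth and preserves the function spaces involved. Set $b_i:=t'a_i/(h\rho_i)$. Taking $\varphi/h$ as test function in \eqref{weak} gives the weak form of
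\[
w_\tau=Aw+\frac{t'}h\,u_t\geqslant Aw+\sum_{i=1}^N(b_i)_{z_i}.
\]
For $0\leqslant\tau\leqslant\sigma$ we have
\[
\omega_i:=t'h^{\lambda_i-1}\rho_i^{-p_i}=e^{(\lambda_+-\lambda_i)A\tau}\in[1,2].
\]
Since $\beta_i+mp_i=\lambda_i+m$, the quantity
\[
\mathcal F:=\frac{t'}{h^{1+m}}\,\E(u)=\sum_{i=1}^N\omega_i\,w^{\beta_i}|(w^m)_{z_i}|^{p_i}
\]
lies between $\E(w)$ and $2\E(w)$. By \eqref{str} and the identity in \eqref{exp}, $\sum_ib_i(w^m)_{z_i}\geqslant K_1\mathcal F$ and
\[
|b_i|^{p_i}\leqslant K_2^{p_i}\Big(\frac{t'}{h\rho_i}\Big)^{p_i}(hw)^{\beta_i}\Big(\frac{h^{1+m}}{t'}\mathcal F\Big)^{p_i-1}
=K_2^{p_i}\,\omega_i\,w^{\beta_i}\mathcal F^{p_i-1}.
\]
This yields \eqref{strw}.
\end{proof}

\subsection{Propagation in Measure}

\begin{lemma}\label{meas}
There is $\gamma_0\geqslant1$, depending only on the data, such that the following holds with $\sigma:=\alpha_0/(3\gamma_0^2)$. If $A\geqslant1$, $w\in\Sup(A,\sigma)$ and $|\K_1\cap[w(\cdot,0)\geqslant1]|\geqslant\alpha_0|\K_1|$, then
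\begin{equation}\label{pos}
|\K_2\cap[w(\cdot,\tau)\geqslant\sigma]|\geqslant\sigma\qquad\text{for all }\tau\in[0,\sigma].
\end{equation}
\end{lemma}

\begin{proof}
The function $H(w):=G_1(0)-G_1(w)=\int_0^w(1-\xi^m)_+d\xi$ satisfies $0\leqslant H(w)\leqslant\min\{w,1\}$, and it equals $m/(m+1)$ for $w\geqslant1$. Take $\zeta=\zeta(z)$ equal to $1$ in $\K_1$ and to $0$ outside $\K_2$, with $|\zeta_{z_i}|\leqslant1$. Apply \eqref{en} with $\ell=1$ and drop the non-negative integral over $E$ on the left. For a suitable $\gamma_0$, independent of $A$ and $\sigma$, and for $0\leqslant\tau\leqslant\sigma$, we get
\[
\frac{\alpha_0}{\gamma_0}-\gamma_0\sigma\leqslant\int_{\K_2}H(w(\cdot,\tau))\,\zeta^{p_+}dz
\leqslant\gamma_0\sigma+|\K_2\cap[w(\cdot,\tau)\geqslant\sigma]|.
\]
With our choice of $\sigma$ the last measure is at least $\alpha_0/(3\gamma_0)\geqslant\sigma$.
\end{proof}

\subsection{The Iteration}

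\begin{lemma}\label{iter}
For $\sigma\in(0,1)$ there is $A_0\in[1,\gamma\sigma^{-\gamma}]$, depending only on the data and $\sigma$, such that the following holds. If $A\geqslant A_0$ and $w\in\Sup(A,\sigma)$ satisfies \eqref{pos}, then
\[
w(\cdot,\tau)\geqslant2^{-1/m}\sigma\qquad\text{a.e. in }\K_3,\quad\text{for all }\tau\in[\sigma/2,\sigma].
\]
\end{lemma}

\begin{proof}
We write $\Gamma$ for constants of the form $\gamma\sigma^{-\gamma}$; they do not depend on $A$ or $j$. For $j=0,1,2,\dots$ let
\[
\ell_j:=\frac{\sigma^m}2(1+2^{-j}),\qquad d_j:=\ell_j-\ell_{j+1}=\frac{\sigma^m}{2^{j+2}},\qquad
P_j:=\K_{3+2^{-j}},\qquad I_j:=\Big(\frac\sigma2(1-2^{-j}),\sigma\Big),
\]
and $Q_j:=P_j\times I_j$. Put
\[
Y_j:=|Q_j\cap[w^m\leqslant\ell_j]|,\qquad\mu_j(\tau):=|P_{j+1}\cap[w^m(\cdot,\tau)\leqslant\ell_{j+1}]|,
\]
so that $Y_{j+1}=\int_{I_{j+1}}\mu_j\,d\tau$.

Fix $j$ and set $\psi:=(\ell_j-w^m)_+$. Choose $\zeta$ equal to $1$ in $Q_{j+1}$ and to $0$ in $Q\setminus Q_j$, with $\zeta(\cdot,0)=0$, $|\zeta_\tau|\leqslant2^{j+2}/\sigma$ and $|\zeta_{z_i}|\leqslant2^{j+1}$. Then \eqref{en} gives
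\begin{equation}\label{enj}
\sup_{\tau\in I_{j+1}}\int_{P_{j+1}}G_{\ell_j}(w)\,dz+\iint_{Q_{j+1}\cap[w^m\leqslant\ell_j]}\big(\E(w)+Aw\psi\big)\leqslant\Gamma\,2^{p_+j}Y_j .
\end{equation}
Each of the two terms on the left yields an estimate for $\mu_j$.

Where $w^m\leqslant\ell_{j+1}$, the substitution $v=\xi^m$ shows that
\[
G_{\ell_j}(w)\geqslant\frac1m\int_{\ell_{j+1}}^{\ell_j}(\ell_j-v)\,v^{\frac1m-1}dv\geqslant\frac{d_j^2}\Gamma .
\]
Therefore
\begin{equation}\label{first}
d_j^2\sup_{I_{j+1}}\mu_j\leqslant\Gamma\,2^{p_+j}Y_j .
\end{equation}

Next let $f:=\min\{\psi,d_j\}^2$. This function equals $d_j^2$ where $w^m\leqslant\ell_{j+1}$, and it vanishes where $w\geqslant\sigma$. Since $\K_2\subset P_{j+1}$, \eqref{pos} and Lemma \ref{sob} give, for a.e. $\tau$,
\begin{equation}\label{iso}
d_j^2\,\mu_j(\tau)^{1-\frac1N}\leqslant\Gamma\int_{P_{j+1}}|Df(\cdot,\tau)|\,dz .
\end{equation}
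The gradient of $f$ vanishes a.e. outside the set $[\ell_{j+1}<w^m<\ell_j]$. On this set $w\geqslant1/\Gamma$ and $\psi\leqslant1$, so Young's inequality gives, with $\kappa:=1-1/p_->0$,
\begin{equation}\label{key}
\begin{aligned}
|f_{z_i}|=2\psi|(w^m)_{z_i}|&\leqslant2A^{-(1-\frac1{p_i})}(A\psi)^{1-\frac1{p_i}}|(w^m)_{z_i}|\\
&\leqslant2A^{-\kappa}\big(A\psi+|(w^m)_{z_i}|^{p_i}\big)
\leqslant\Gamma A^{-\kappa}\big(Aw\psi+\E(w)\big).
\end{aligned}
\end{equation}
Integrating \eqref{iso} over $I_{j+1}$ and using \eqref{key} and \eqref{enj}, we obtain
\begin{equation}\label{second}
d_j^2\int_{I_{j+1}}\mu_j^{1-\frac1N}d\tau\leqslant\Gamma A^{-\kappa}\,2^{p_+j}Y_j .
\end{equation}

By \eqref{first} and \eqref{second}, with $L:=2^{(p_++2)(1+1/N)}$,
\[
Y_{j+1}\leqslant\Big(\sup_{I_{j+1}}\mu_j\Big)^{\frac1N}\int_{I_{j+1}}\mu_j^{1-\frac1N}d\tau
\leqslant\Gamma A^{-\kappa}L^j\,Y_j^{1+\frac1N}.
\]
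With this last $\Gamma$, define $A_0$ by $A_0^{\kappa}=\Gamma L^N(2\cdot4^{p_+/p_-})$, so that $\Gamma A^{-\kappa}|\K_4|^{1/N}\leqslant L^{-N}$ for $A\geqslant A_0$. Starting from the trivial bound $Y_0\leqslant|\K_4|$, induction gives $Y_j\leqslant L^{-Nj}|\K_4|\to0$. Hence $w^m\geqslant\sigma^m/2$ a.e. in $\K_3\times(\sigma/2,\sigma)$. By continuity in time, the bound holds a.e. in $\K_3$ at every $\tau\in[\sigma/2,\sigma]$.
\end{proof}

\subsection{The Degenerate and Singular Cases}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma\in(0,1/3)$ from Lemma \ref{meas} and then $A_0$ from Lemma \ref{iter}. Set
\[
A:=A_0\quad\text{if }\lambda_+\leqslant1,\qquad A:=\max\Big\{A_0,\frac8{(\lambda_+-1)\sigma^2}\Big\}\quad\text{if }\lambda_+>1,
\]
and
\[
C_*:=4^{\frac{p_+-1}{\lambda_+}}\,\frac{e^{A\sigma}}\sigma,\qquad
\epsilon_*:=\min\Big\{\frac{\lambda_+}2,\frac1{3\ln C_*}\Big\},\qquad
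\delta_1:=\Theta(\sigma/2),\qquad\delta_2:=\Theta(\sigma).
\]
These numbers depend only on the data and $\alpha_0$. We have $C_*>3$ and $\epsilon_*<1$, and both $\ln C_*$ and $1/\epsilon_*$ are at most $\gamma\alpha_0^{-\gamma}$. If $\lambda_+-\lambda_-\leqslant\epsilon_*$, then $\lambda_-\geqslant\lambda_+/2$ and
\begin{equation}\label{gap}
e^{(\lambda_+-\lambda_-)A\sigma}\leqslant C_*^{\lambda_+-\lambda_-}\leqslant e^{1/3}<\tfrac32 .
\end{equation}
By Lemma \ref{shift}, the function $w$ of \eqref{cov} belongs to $\Sup(A,\sigma)$. Condition \eqref{hyp} is the hypothesis of Lemma \ref{meas}, so \eqref{pos} holds and Lemma \ref{iter} applies. Returning to $u$ and using \eqref{exp}, we find
\[
u=hw\geqslant ke^{-A\sigma}2^{-1/m}\sigma\geqslant\frac k{C_*}\qquad\text{a.e. in }K^k_{3r}(y),
\]
at every time $t$ corresponding to some $\tau\in[\sigma/2,\sigma]$. These are exactly the times in the statement. By \eqref{gap} we have $2^{p_+}C_*^{\lambda_+-\lambda_i}\leqslant3^{p_+}$, which gives $K^{k/C_*}_{2r}(y)\subset K^k_{3r}(y)$.

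Finally, if $\lambda_+\leqslant1$ then $\delta_2\leqslant\sigma<1$. If $\lambda_+>1$ then
\[
\delta_1>\int_0^{\sigma/2}(\lambda_+-1)A\xi\,d\xi=\frac{(\lambda_+-1)A\sigma^2}8\geqslant1 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
The equation was used only to obtain \eqref{en} for the function \eqref{cov}. That estimate, with $\gamma^{-1}$ in place of $K_1/2$, also follows from the usual energy estimates for $u$ at constant levels, which are the starting point of \cite{CHSS} (Lemma 2.3 there). So Theorem \ref{main} holds for every non-negative function in the spaces of Definition \ref{def} that satisfies those estimates.

Indeed, take a fine partition $\{\tau_n\}$ of $[0,\bar\tau]$. On $[\tau_n,\tau_{n+1}]$ the function $w_n:=e^{-A(\tau-\tau_n)}w$ is a constant multiple of $u$ written in the new coordinates. The constant-level estimates, rescaled as in Lemma \ref{shift}, give \eqref{en} for $w_n$ on this interval, without the term containing $A$. At time $\tau_n$ we have $w_n=w$, and at time $\tau_{n+1}$ convexity gives
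\[
G_\ell(w_n)\geqslant G_\ell(w)+\big(1-e^{-A(\tau_{n+1}-\tau_n)}\big)\,w\,(\ell-w^m)_+ .
\]
When we add the inequalities over $n$, the terms $G_\ell(w)$ telescope and the last terms form a Riemann sum for the missing integral. As the mesh tends to zero, continuity in time and dominated convergence give \eqref{en}.
\end{remark}

\end{document}
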